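\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\alt}{alt}

\title[Unstable cohomology of the universal hypersurface]{An exponential bound for the unstable cohomology of the universal degree $d$ hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U^*_{d,n}$ be the total space of the family of all smooth degree $d$ hypersurfaces in $\PP^n$. We prove that its $i$th rational Betti number is at most $C^i$, where $C$ depends on $n$ but not on $d$ or $i$. The same bound holds for the moduli space of smooth hypersurfaces, and for the space of smooth hypersurface sections of any smooth complex projective variety. It covers the degrees left untouched by the stability theorems of Tommasi, Banerjee, Aumonier and Das--Howe.
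\end{abstract}
\maketitle

\section{Introduction}

Write $X_{d,n}$ for the space of complex forms $f$ of degree $d$ in $n+1$ variables that define a smooth hypersurface $Z(f)\subseteq\PP^n$. Its quotient by scalars is the \emph{parameter space} $U_{d,n}$, and its quotient by $\GL_{n+1}(\CC)$ is the \emph{moduli space} $M_{d,n}$. Put
$$X^*_{d,n}=\{(f,p)\in X_{d,n}\times\PP^n \mid f(p)=0\},$$
and let $U^*_{d,n}$ and $M^*_{d,n}$ be the quotients of this space by the same two groups. Thus $U^*_{d,n}\to U_{d,n}$ is the \emph{universal hypersurface}.

Tommasi \cite{T} computed the stable rational cohomology of $X_{d,n}$, and Banerjee \cite{B1} that of $U^*_{d,n}$. These results apply in degrees below roughly $d/2$, whereas $U_{d,n}$ has dimension roughly $d^n/n!$. Our main theorem applies in every degree. We write $b_i$ for the $i$th rational Betti number.

\begin{thm}\label{main}
For every $n\ge2$ there is a constant $C$ with the following property. Let $d\ge3$, and let $S$ be any one of $X_{d,n}$, $U_{d,n}$, $M_{d,n}$, $X^*_{d,n}$, $U^*_{d,n}$, $M^*_{d,n}$. Then
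$$b_i(S)\le C^i\qquad\text{for all } i\ge0.$$
\end{thm}

We deduce this from a statement about an arbitrary ambient variety. Let $Y\subseteq\PP^m$ be a smooth connected closed subvariety of dimension $n\ge1$, and let $V_d$ be the vector space of degree $d$ forms on $\PP^m$. Let $X_d(Y)\subseteq V_d$ consist of the forms that cut out a smooth divisor on $Y$. For $p\in Y$ put $X^p_d(Y)=\{f\in X_d(Y)\mid f(p)=0\}$.

\begin{thm}\label{general}
There is a constant $C=C(Y,p)$ such that, for all $d\ge1$ and all $i\ge0$,
$$b_i(X_d(Y))\le C^i\qquad\text{and}\qquad b_i(X^p_d(Y))\le C^i.$$
\end{thm}

\smallskip\noindent\textbf{The role of unstable cohomology.}
Three limit theorems are known for $X_d(Y)$ as $d\to\infty$. Poonen \cite{P} found the limiting density of its analogue over a finite field. Vakil and Wood \cite{VW} found its normalised limit in the Grothendieck ring. Aumonier \cite{A} and Das--Howe \cite{DH} proved that its rational cohomology stabilises, the limit being the free graded commutative algebra on $H^*(Y)$ shifted up by one degree.

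The last two statements concern one coefficient at a time. To obtain a numerical limit from them, one needs a bound on $b_i$ that is independent of $d$ and grows at most exponentially in $i$. Exponential Betti bounds play this part for Hurwitz spaces in \cite{EVW}. Farb and Wolfson \cite{FW} prove subexponential bounds for configuration spaces, and point out that the growth is superexponential for the moduli spaces of curves and of abelian varieties. Bilu, Das and Howe \cite[\S\S1.4, 1.7]{BDH} conjecture a common refinement of the theorems of Poonen and Vakil--Wood, and propose Betti bounds for $X_d(Y)$ as a route to it.

General estimates, applied to a generic linear section of the discriminant complement, give $b_i\le d^{O(i)}$. Together with the linear stable range this gives $b_i\le i^{O(i)}$, and we know of no better uniform bound in the literature. Theorem \ref{general} turns the formal limits into analytic ones. Below, $E(\,\cdot\,;u,v)$ is the Hodge--Deligne polynomial of compactly supported cohomology.

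\begin{cor}\label{converge}
There is $\rho=\rho(Y)>0$ such that, as $d\to\infty$,
\begin{align*}
\sum_i b_i(X_d(Y))\,t^i&\longrightarrow\prod_{j=0}^{2n}\bigl(1-(-t)^{j+1}\bigr)^{(-1)^jb_j(Y)},\\
\frac{E(X_d(Y);u,v)}{(uv)^{\dim V_d}}&\longrightarrow\prod_{a,b}\bigl(1-u^{a-n-1}v^{b-n-1}\bigr)^{(-1)^{a+b}h^{a,b}(Y)},
\end{align*}
uniformly for $|t|,|u|^{-1},|v|^{-1}\le\rho$. In both cases, expand the difference of the two sides as a power series in $t$, or in $u^{-1}$ and $v^{-1}$. Then the sum of the absolute values of its terms tends to zero uniformly.
\end{cor}

The second limit is a Hodge-theoretic counterpart of the conjecture in \cite{BDH}. We do not prove the conjecture itself. It concerns a fixed finite field, and Section \ref{computation} uses characteristic zero in an essential way.

\smallskip\noindent\textbf{Method of proof.}
Vassiliev's method \cite{V} builds the cohomology of $X_d(Y)$ out of the alternating cohomology of the spaces of forms with $k$ marked singular points. For small $k$ the points impose independent conditions, and this gives stability. For large $k$ the number of conditions drops along complicated loci. We bound the contribution of these loci without describing them.

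First we apply the method to one cell of $\PP^m$ at a time, so that only finite morphisms occur, as in the spectral sequence of Goryunov and Mond \cite{GM}. A weight argument then shows that only $k=O(i)$ contributes to $H^i$. Next we split off the points that impose independent conditions. What remains is concentrated over Cayley--Bacharach configurations, whose relevance to the motivic error term was shown by Banerjee \cite{B2}. Such configurations lie in a locus $\Theta$ on which the Hilbert function is small in every degree.

The two main steps follow. We show that Laurent polynomials of degree $O(kd)$, restricted to $\Theta$, are spanned by only $C^k$ orbits of monomials under permutation of the points. The count proceeds scale by scale, in the spirit of bounds for Reed--Muller codes \cite{KLP}. Finally we represent cohomology classes by algebraic \v{C}ech--de Rham cocycles of degree $O(kd)$. Using an idea of Bloom and Herrera \cite{BH}, we show that the class of such a cocycle is determined by its values over $\Theta$.

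As in \cite{B1}, a result about the universal hypersurface gives a result with twisted coefficients. Let $\mathbb H$ be the local system on $U_{d,n}$ with fibre $H^{n-1}(Z(f);\QQ)$.

\begin{cor}\label{twisted}
For every $n\ge2$ there is a constant $C$ such that $\dim H^i(U_{d,n};\mathbb H)\le C^{i+1}$ for all $d\ge3$ and $i\ge0$.
\end{cor}

\section{The Vassiliev method along a flag}

Fix $Y$, $p$ and $d$. Cohomology has rational coefficients unless we say otherwise. The letter $C$ denotes a constant depending only on $(Y,p)$, whose value may change from one occurrence to the next. To treat both parts of Theorem \ref{general} together, let $A$ be either $V_d$ or the hyperplane $\{f(p)=0\}$. Put $N=\dim A$ and $X=A\cap X_d(Y)$.

Let $g_1,\dots,g_s$ generate the homogeneous ideal of $Y$. For $y\in Y$ let
$$T_y=\{\xi\in\CC^{m+1}\mid \xi\cdot\nabla g_\nu(y)=0\text{ for all }\nu\}$$
be the tangent space to the affine cone. These spaces form a vector bundle on $Y$. Put
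$$\Sing f=\{y\in Y\mid \xi\cdot\nabla f(y)=0\text{ for all }\xi\in T_y\},$$
so that $X=\{f\in A\mid\Sing f=\emptyset\}$. By Euler's formula $f$ vanishes on $\Sing f$. This set is cut out by the $g_\nu$ and by minors of the Jacobian matrix of $(f,g_1,\dots,g_s)$. Hence it is cut out by forms of degree at most $d+c_0$, for an integer $c_0\ge0$ depending only on $Y$. For a finite set $Z\subset\PP^m$, let $h_Z(t)$ be the number of independent conditions that $Z$ imposes on forms of degree $t$.

Choose coordinates with $p=[0:\dots:0:1]$, and set
$$\Lambda_a=\{x_0=\dots=x_{a-1}=0\},\qquad L_a=\Lambda_a-\Lambda_{a+1},\qquad Y_a=Y\cap L_a.$$
Thus $\Lambda_0=\PP^m$, $L_m=\{p\}$ and $\Lambda_{m+1}=\emptyset$. We regard $L_a\cong\CC^{m-a}$ as a subset of $\CC^{m+1}$ by setting $x_a=1$.

For a vector $\bk=(k_0,\dots,k_m)$ of nonnegative integers put
$$k=|\bk|=\sum_a k_a,\qquad L^{\bk}=\prod_aL_a^{k_a},\qquad Y^{\bk}=\prod_aY_a^{k_a},\qquad S_{\bk}=\prod_aS_{k_a}.$$
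A point of $L^{\bk}$ is written $z=(z_1,\dots,z_k)$, and the index $j$ has \emph{colour} $a$ if $z_j\in L_a$. For a variety $W$ with an $S_{\bk}$-action, let $\alt(W)$ be the dimension of $H^*_c(W)^{\sgn}$, the part on which $S_{\bk}$ acts by the sign character.

\begin{lem}\label{fibrewise}
Let $W\to B$ be an $S_{\bk}$-equivariant morphism of quasiprojective varieties. Suppose that, for every $b\in B$, the sign character of the stabiliser of $b$ does not occur in $H^*_c(W_b)$. Then $\alt(W)=0$.
\end{lem}
\begin{proof}
Push forward with compact supports to $B/S_{\bk}$. The stalk at the orbit of $b$ is induced from $H^*_c(W_b)$, so its sign part vanishes by Frobenius reciprocity. Now apply the Leray spectral sequence.
\end{proof}

If $\Sing f$ misses $\Lambda_{a+1}$, then $\Sing f\cap\Lambda_a$ is both projective and affine, hence finite.

\begin{lem}\label{codim}
There is $c=c(Y)>0$ with the following property. For all $a$ and $l$, the forms $f$ such that $\Sing f$ misses $\Lambda_{a+1}$ and has at least $l$ points on $\Lambda_a$ have codimension at least $cl$ in $V_d$.
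\end{lem}
\begin{proof}
Consider such forms together with $l$ distinct points $z_1,\dots,z_l$ of $\Sing f\cap\Lambda_a$. They form a variety that is quasi-finite over $V_d$. At a general point of any reduced component, the projection to $V_d$ is an immersion. Differentiating the identity $f(z_j)=0$, and using $z_j\in\Sing f$, we see that a tangent vector $\dot f$ to the image vanishes on $Z=\{z_1,\dots,z_l\}$. So the codimension is at least $h_Z(d)$.

The finite set $\Sing f\cap\Lambda_a$ is cut out by forms of degree $e=d+c_0$. Therefore $Z$ lies in a finite complete intersection of $m$ such forms, which imposes independent conditions in all degrees $\ge m(e-1)$. Thus $h_Z(rd)=l$, where $r=m(c_0+1)$.

Take the standard monomials for the ideal of $Z\subset L_a$, with respect to a monomial order refining the degree. Exactly $h_Z(t)$ of them have degree at most $t$, and a divisor of a standard monomial is standard. On exponents, the map $\alpha\mapsto\lfloor\alpha/r\rfloor$ sends standard monomials of degree $\le rd$ to standard monomials of degree $\le d$. It is at most $r^m$ to one, so $l\le r^mh_Z(d)$.
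\end{proof}

Define
$$W_{\bk}=\{(f,z)\in A\times Y^{\bk}\mid z_j\in\Sing f\text{ for all }j\}.$$
The points $z_j$ are allowed to coincide.

\begin{prop}\label{vassiliev}
For every $i\ge0$ we have $b_i(X)\le\sum_{|\bk|\le C(i+1)}\alt(W_{\bk})$.
\end{prop}
\begin{proof}
Let $\alt_i(W)$ be the total dimension of the graded pieces of $H^*_c(W)^{\sgn}$ of weight at least $2(N-i)$. Since $X$ is smooth, $H^i(X)$ has weights at most $2i$. Poincar\'e duality therefore gives $b_i(X)\le\alt_i(X)$. Since $H^*_c(W)$ has weights at most $2\dim W$, we have $\alt_i(W)=0$ whenever $\dim W<N-i$. See \cite[\S8.2]{D2} for these bounds.

Let $W^a_{\bk}\subseteq W_{\bk}$ be the open subset where $\Sing f$ misses $\Lambda_a$. Then $W^0_{\mathbf 0}=X$ and $W^{m+1}_{\bk}=W_{\bk}$. Fix $a\le m$ and a vector $\bk$ with $k_b=0$ for $b\ge a$. Write $\bk[l]$ for the result of replacing $k_a$ by $l$. The projection
$$\pi:W^{a+1}_{\bk[1]}\to W^{a+1}_{\bk}$$
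is proper with fibres $\Sing f\cap\Lambda_a$, so it is finite. Its $l$-fold fibre power is $W^{a+1}_{\bk[l]}$. The complement of its image is $W^a_{\bk}$; let $\iota$ denote the inclusion of this open set. With $\mathcal F=\pi_*\QQ$, there is a finite exact sequence
$$0\to\iota_!\QQ\to\QQ\to\mathcal F\to\textstyle\bigwedge^2\mathcal F\to\cdots.$$
Indeed, at a point of the image of $\pi$, its stalk is the augmented cochain complex of a simplex.

This resolution is the alternating summand of the augmented \v{C}ech complex of $\pi$. Its spectral sequence in compactly supported cohomology is therefore a summand of the descent spectral sequence, and so consists of mixed Hodge structures \cite[\S8]{D2}. It is also $S_{\bk}$-equivariant. Hence
\begin{equation}\label{step}
\alt_i(W^a_{\bk})\le\sum_{l\ge0}\alt_i(W^{a+1}_{\bk[l]}).
\end{equation}

Consider the locus in $W^{a+1}_{\bk[l]}$ where two points of colour $a$ coincide. Each of its points is fixed by a transposition, so by Lemma \ref{fibrewise} it has no alternating cohomology. By Lemma \ref{codim} its complement has dimension at most $N+1-cl+m|\bk|$. So the $l$th term of \eqref{step} vanishes unless
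$$cl\le i+1+m|\bk|.$$
Apply \eqref{step} for $a=0,1,\dots,m$ in turn. Every vector that survives has $|\bk|\le C(i+1)$.
\end{proof}

It remains to prove that $\alt(W_{\bk})\le C^{k}$.

\section{The space of relations}

We will use the following device both to dualise a family of linear equations and to replace many equations by one.

\begin{lem}\label{double}
Let a finite group $G$ act on a variety $B$. Let $E\to B$ be an equivariant vector bundle of rank $r$, and let $\sigma$ be an invariant section of $E^\vee$, with zero locus $B_0$. Put
$$Q=\{(e,w)\in E\times\CC\mid w^2\ne1+\sigma(e)\}.$$
Then $H^q_c(B_0)\cong H^{q+2r+1}_c(Q)^-$, where the superscript denotes the anti-invariant part for $w\mapsto-w$. The isomorphism is $G$-equivariant and commutes with restriction to closed subvarieties of $B$.
\end{lem}
\begin{proof}
Let $H$ be the complement of $Q$ in $E\times\CC$. The involution acts trivially on $H^*_c(E\times\CC)$, so $H^{q+1}_c(Q)^-\cong H^q_c(H)^-$. The part of $H$ over $B-B_0$ is a bundle of affine spaces over $(B-B_0)\times\CC$, so it has no anti-invariant cohomology. The part over $B_0$ is $E|_{B_0}\times\{\pm1\}$, and the Thom isomorphism finishes the proof. Each step is natural in $B$.
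\end{proof}

Define the \emph{space of relations}
$$R_{\bk}=\Bigl\{(z,\xi)\Bigm| z\in Y^{\bk},\ \xi_j\in T_{z_j},\ \sum_j\xi_j\cdot\nabla f(z_j)=0\text{ for all }f\in A\Bigr\}.$$
Let $R^\circ_{\bk}$ be the open subset where every $\xi_j$ is nonzero.

\begin{prop}\label{relations}
We have $\alt(W_{\bk})=\alt(R_{\bk})\le C^k\sum_{\bl\le\bk}\alt(R^\circ_{\bl})$.
\end{prop}
\begin{proof}
The function $\sum_j\xi_j\cdot\nabla f(z_j)$ of $(f,z,\xi)$ is linear in $\xi$ and linear in $f$. Apply Lemma \ref{double} once with $\xi$ as the fibre variable, and once with $f$. The variety $Q$ is the same both times, and the zero loci are $W_{\bk}$ and $R_{\bk}$. This proves the equality.

Stratify $R_{\bk}$ by the numbers $l_a$ of nonzero vectors $\xi_j$ of each colour. The stratum indexed by $\bl$ is induced from the $(S_{\bl}\times S_{\bk-\bl})$-variety $R^\circ_{\bl}\times Y^{\bk-\bl}$. Its alternating cohomology has dimension $\alt(R^\circ_{\bl})\alt(Y^{\bk-\bl})$. The second factor is at most $C^k$ by the K\"unneth formula.
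\end{proof}

A finite set $Z\subset\PP^m$ is \emph{Cayley--Bacharach in degree $\delta$} if every form of degree at most $\delta$ that vanishes at all but one point of $Z$ vanishes on $Z$.

\begin{lem}\label{CB}
If $Z$ is Cayley--Bacharach in degree $\delta\ge1$, then $h_Z(t)\le2|Z|(t+1)/\delta$ for all $t\ge0$.
\end{lem}
\begin{proof}
We may assume $t+1\le\delta$. Put $r=\lfloor\delta/(t+1)\rfloor$; it suffices to show $|Z|\ge r\,h_Z(t)$. Call a set independent if it imposes independent conditions in degree $t$. Choose $Z_1,\dots,Z_{r-1}$ in turn, each a maximal independent subset of the points of $Z$ not yet chosen. Let $Z'$ be the remainder. If $h_{Z'}(t)=h_Z(t)$, then $Z'$ and every $Z_l$ have at least $h_Z(t)$ points, and we are done.

Otherwise some form of degree $t$ vanishes on $Z'$ but not at a point $q\in Z$. We claim that, for each $l$, some form of degree at most $t+1$ vanishes on $Z_l-\{q\}$ but not at $q$. This is clear if evaluation at $q$ is not a combination of the evaluations at the points of $Z_l-\{q\}$. If it is such a combination, the combination is unique; choose a point $b$ that occurs in it. Then some form of degree $t$ vanishes on $Z_l-\{q,b\}$ but not at $q$. Multiply it by a linear form that vanishes at $b$ but not at $q$. This proves the claim.

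The product of these $r$ forms has degree at most $r(t+1)\le\delta$. It vanishes on $Z-\{q\}$ but not at $q$, which is a contradiction.
\end{proof}

Let $\Theta=\Theta_{\bk}\subseteq L^{\bk}$ be the set of $z$ such that, for each colour $a<m$, the set $Z_a$ of points $z_j$ of that colour satisfies
\begin{equation}\label{theta}
h_{Z_a}(t)\le\frac{12k(t+1)}{d}\qquad\text{for all }t\ge0.
\end{equation}
This set is closed and $S_{\bk}$-stable. It is also stable under translating all the points of one colour by the same vector. For a variety $W$ over $L^{\bk}$, we write $W|_\Theta$ for the preimage of $\Theta$.

\begin{prop}\label{support}
Restriction $H^*_c(R^\circ_{\bk})^{\sgn}\to H^*_c(R^\circ_{\bk}|_\Theta)^{\sgn}$ is an isomorphism.
\end{prop}
\begin{proof}
By Lemma \ref{fibrewise}, it is enough to show that the fibre of $R^\circ_{\bk}$ over each $z\in Y^{\bk}-\Theta$ has no alternating cohomology. Let $Z=\{z_1,\dots,z_k\}-\{p\}$. The failure of \eqref{theta} forces $d>12$, so $\delta=\lfloor(d-3)/2\rfloor$ is at least $d/6$. By Lemma \ref{CB}, $Z$ is not Cayley--Bacharach in degree $\delta$. Choose $q\in Z$ and a form $g$ of degree at most $\delta$ that vanishes on $Z-\{q\}$ but not at $q$. Choose also a linear form $\ell$ that vanishes at $p$ but not at $q$.

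Consider the degree $d$ forms $f=(g\ell)^2u$. They lie in $A$, and their gradients vanish at every $z_j\ne q$. Since $\deg u\ge1$, their gradients at $q$ are arbitrary. So every relation over $z$ satisfies $\sum_{z_j=q}\xi_j=0$. Let $r\ge1$ be the number of indices with $z_j=q$; they all have the same colour. The fibre is then a product $F_r\times F'$, where
$$F_r=\Bigl\{(\xi_1,\dots,\xi_r)\in(T_q-\{0\})^r\Bigm|\sum_j\xi_j=0\Bigr\}.$$
The subgroup $S_r$ of the stabiliser of $z$ acts only on the first factor.

We show by induction that $\alt(F_r)=0$ for all $r\ge1$. The set $F_1$ is empty. For $r\ge2$, the vector space $\{\sum\xi_j=0\}\subset T_q^r$ has no alternating cohomology, since $S_r$ preserves its orientation. Stratify the complement of $F_r$ in it by the number $l<r$ of nonzero vectors. The $l$th stratum is induced from $F_l$, with $S_{r-l}$ acting trivially. It has no alternating cohomology: for $l\le r-2$ because $S_{r-l}$ contains a transposition, and for $l=r-1$ by induction.
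\end{proof}

\section{Interlude: counting monomials}

This section is combinatorial. A Laurent monomial in the affine coordinates of $L^{\bk}$ has the form $z^\alpha=\prod_jz_j^{\alpha_j}$, where $\alpha_j\in\ZZ^{m-a}$ if $j$ has colour $a$. Let $\|\alpha\|_1$ and $\|\alpha\|_2$ be the usual norms of the whole vector $\alpha$. Let $\Theta^\times$ be the part of $\Theta$ where all the affine coordinates are nonzero. By translation invariance it is dense in $\Theta$. Let $\mathcal J$ be the ideal of Laurent polynomials that vanish on $\Theta^\times$.

We will use the fact that $\ZZ^M$ contains at most $2^{2M+R}$ vectors with $\|\cdot\|_1\le R$.

\begin{prop}\label{monomials}
Let $\mu\ge1$, and let $\mathcal P$ be the span of the monomials $z^\alpha$ with $\|\alpha\|_1\le\mu kd$. Then $\mathcal P/(\mathcal P\cap\mathcal J)$ is spanned by at most $C(\mu,m)^k$ orbits of monomials under $S_{\bk}$.
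\end{prop}
\begin{proof}
Let $e_0\ge0$ be minimal with $4^{e_0}\ge d$. Put $K=\mu+96m2^m$. For a colour $a<m$ and $0\le e\le e_0$, define
$$G_{a,e}(\alpha)=\{\lfloor\alpha_j/4^e\rfloor\mid j\text{ has colour }a\},$$
where floors are taken coordinatewise. This set records which cubes of a grid of side $4^e$ contain some $\alpha_j$. Call $\alpha$ \emph{reduced} if $\|\alpha\|_1\le\mu kd$ and
$$|G_{a,e}(\alpha)|\le Kk2^{-e}\qquad\text{for all }a<m\text{ and }1\le e\le e_0.$$
The set of reduced exponents is $S_{\bk}$-stable.

\smallskip\noindent\emph{Step 1: there are at most $C(\mu,m)^k$ reduced orbits.}
The vector $\lfloor\alpha/4^{e_0}\rfloor$ has at most $mk$ entries, and its $\|\cdot\|_1$-norm is at most $(\mu+m)k$. So there are at most $2^{(\mu+3m)k}$ possibilities for it, and it determines the sets $G_{a,e_0}$.

Each cube of side $4^e$ contains at most $4^m$ cubes of side $4^{e-1}$. Given $G_{a,e}$, there are therefore at most $2^{4^mKk2^{-e}}$ possibilities for $G_{a,e-1}$. The product of these numbers over all $e\ge1$ is at most $2^{4^mKk}$. Finally, $G_{a,0}$ is the set of the $\alpha_j$ of colour $a$, and there are at most $2^k$ ways to assign multiplicities to its elements. These data, for all $a<m$, determine the orbit of $\alpha$.

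\smallskip\noindent\emph{Step 2: the reduced monomials span.}
Suppose that $\|\alpha\|_1\le\mu kd$, and that $|G_{a,e}(\alpha)|>Kk2^{-e}$ for some $a<m$ and $1\le e\le e_0$. We will express $z^\alpha$ modulo $\mathcal J$ in terms of monomials in $\mathcal P$ with smaller $\|\cdot\|_2$. The proposition then follows by induction on $\|\alpha\|_2^2$.

For $j$ of colour $a$, put $\beta_j=\lfloor\alpha_j/4^e\rfloor$ and $\gamma_j=\alpha_j-\beta_j$. At most $\mu k2^{-e}$ indices have $\|\alpha_j\|_1>2^ed$. Discard them, and sort the remaining $\beta_j$ by their classes modulo $2$. We obtain a set $J$ of indices such that
$$|J|>96mk2^{-e},$$
and such that the $\beta_j$ with $j\in J$ are distinct and congruent to each other modulo $2$.

Put $\theta=2^{-e}d$. Since $4^{e-1}<d$, we have $\theta>1/2$. So the entries of these $\beta_j$ have absolute value at most $\theta+1\le3\theta$. After multiplication by one common monomial, the Laurent monomials on $L_a$ with exponents $\beta_j$ become polynomials of degree at most $t=\lfloor6m\theta\rfloor$. We have $t+1\le8m\theta$, and hence $|J|>12k(t+1)/d$. By \eqref{theta},
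$$\det\bigl(z_j^{\beta_{j'}}\bigr)_{j,j'\in J}\in\mathcal J.$$
For a permutation $\sigma$ of $J$, define $\alpha^\sigma_j=\gamma_j+\beta_{\sigma(j)}$ for $j\in J$, and $\alpha^\sigma_j=\alpha_j$ otherwise. Multiplying the determinant by a monomial gives
\begin{equation}\label{straighten}
\sum_\sigma\sgn(\sigma)\,z^{\alpha^\sigma}\in\mathcal J.
\end{equation}
The term with $\sigma=1$ is $z^\alpha$.

Corresponding entries of $\beta_j$ and $\gamma_j$ never have opposite signs. So $\|\alpha_j\|_1=\|\beta_j\|_1+\|\gamma_j\|_1$, and the triangle inequality gives $\|\alpha^\sigma\|_1\le\|\alpha\|_1$. Thus every term of \eqref{straighten} lies in $\mathcal P$.

Now fix a coordinate $\nu$. We have $\gamma_{j,\nu}=(4^e-1)\beta_{j,\nu}+\rho_{j,\nu}$ with $0\le\rho_{j,\nu}\le4^e-1$. For $j,j'\in J$, the inequality $\beta_{j,\nu}<\beta_{j',\nu}$ implies $\beta_{j,\nu}+2\le\beta_{j',\nu}$, and therefore $\gamma_{j,\nu}<\gamma_{j',\nu}$. By the rearrangement inequality,
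$$\sum_{j\in J}\gamma_{j,\nu}\beta_{\sigma(j),\nu}\le\sum_{j\in J}\gamma_{j,\nu}\beta_{j,\nu},$$
with equality only if $\beta_{\sigma(j),\nu}=\beta_{j,\nu}$ for all $j$. The $\beta_j$ are distinct, so for $\sigma\ne1$ the inequality is strict for some $\nu$. Hence
$$\|\alpha^\sigma\|_2^2-\|\alpha\|_2^2=2\sum_{j\in J}\gamma_j\cdot(\beta_{\sigma(j)}-\beta_j)<0,$$
and \eqref{straighten} is the required relation.
\end{proof}

\section{Computation with differential forms}\label{computation}

We now convert Proposition \ref{monomials} into a bound on cohomology. In this section the coefficients are $\CC$. Let $\Gamma=S_{\bk}\times\{\pm1\}$, acting on $L^{\bk}$ through its first factor.

\begin{prop}\label{rank}
Let $\lambda,k\ge1$ and $1\le r\le\lambda k$ be integers, and let $\Gamma$ act on $\CC^r$ by signed permutation matrices. Let $\Psi(z,y)$ be a $\Gamma$-invariant polynomial on $L^{\bk}\times\CC^r$, of total degree at most $\lambda d$ in $z$ and at most $3$ in $y$. Put $Q=\{\Psi\ne0\}$. Then for every character $\chi:\Gamma\to\{\pm1\}$, the restriction map
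$$H^*_c(Q)^\chi\to H^*_c(Q|_\Theta)^\chi$$
has rank at most $C(\lambda,m)^k$.
\end{prop}

\begin{proof}
Let $r_0=\dim L^{\bk}$ and $M=r_0+r\le(m+\lambda)k$. Compactify $L^{\bk}\times\CC^r$ to $P=\PP^{r_0}\times\PP^r$, with homogenising coordinates $z_\infty$ and $y_\infty$. Put $\tau=z_\infty y_\infty$, and let $F$ be the homogenisation of $\Psi$ of bidegree $(\lambda d,3)$. The complement of $Q$ in $P$ is $D=\{\tau F=0\}$. Let $\overline\Theta\subseteq P$ be the closure of $\Theta\times\CC^r$, so that $\overline\Theta-D=Q|_\Theta$.

\smallskip\noindent\emph{Step 1: a complex of forms.}
Write $v_1,\dots,v_M$ for the affine coordinates $(z,y)$. For $0\le q\le M$ put
$$a_q=M+2+(M+1-q)\lambda d,\qquad a'_q=M+2+3(M+1-q).$$
Let $\mathcal K^q$ be the sheaf of forms
\begin{equation}\label{forms}
\tau^{M+2}F^{M+1-q}\sum_{|I|=q}g_I\,dv_I,
\end{equation}
where the $g_I$ are local sections of $\mathcal O(-a_q,-a'_q)$. The form $dv_I$ has poles of order at most $M+1$ along the components of $\{\tau=0\}$. So the forms \eqref{forms} are regular, and vanish at every point of $D$. On $Q$ we have $\mathcal K^q=\Omega^q_Q$.

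In homogeneous coordinates, $\partial_\nu=\partial/\partial v_\nu$ is $z_\infty$ or $y_\infty$ times the derivative in the corresponding homogeneous variable. It preserves bidegrees and kills $\tau$. For $e=M+1-q$ we get
\begin{equation}\label{derivative}
d(\tau^{M+2}F^eg\,dv_I)=\tau^{M+2}F^{e-1}\sum_\nu(e\,g\,\partial_\nu F+F\,\partial_\nu g)\,dv_\nu\wedge dv_I.
\end{equation}
Thus $\mathcal K$ is a $\Gamma$-stable subcomplex of $\Omega^\bullet_P$. Its terms are coherent, so by GAGA its algebraic and analytic hypercohomology agree.

\smallskip\noindent\emph{Step 2: restriction factors through $\mathcal K$.}
This is a relative form of the argument of \cite{BH}. Let $\iota:Q\to P$ be the inclusion. In the analytic topology, the inclusion of the constants gives an equivariant map of complexes $\iota_!\CC\to\mathcal K$.

Choose a proper hypercovering $P_\bullet\to\overline\Theta$ by smooth projective varieties, as in \cite[\S\S6.2, 8.3]{D2}. We may arrange that on each component the reduced preimage $D_\bullet$ of $D$ is either everything or a simple normal crossings divisor. Let $\mathcal A$ be zero on components of the first kind, and $\Omega^\bullet(\log D_\bullet)(-D_\bullet)$ on the others. This complex resolves the extension by zero of the constant sheaf on $P_\bullet-D_\bullet$. By cohomological descent, its hypercohomology is $H^*_c(Q|_\Theta)$.

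Since the forms in $\mathcal K$ vanish at every point of $D$, they pull back to forms in $\mathcal A$. We obtain maps
$$H^*_c(Q)\longrightarrow\mathbb H^*(P,\mathcal K)\overset{\psi}{\longrightarrow}H^*_c(Q|_\Theta).$$
The first is $\Gamma$-equivariant, and the composite is restriction. If all components of a \v{C}ech cocycle for $\mathcal K$ vanish at the points of $\overline\Theta$, then its pullback is the zero cochain, so $\psi$ kills its class. It is enough to bound the rank of $\psi$ on $\mathbb H^*(P,\mathcal K)^\chi$.

\smallskip\noindent\emph{Step 3: cocycles of bounded degree.}
Compute $\mathbb H^*(P,\mathcal K)$ by the alternating \v{C}ech complex for the standard covers of the two factors of $P$. The group $\Gamma$ acts on this complex. In form degree $q$, a basis element is specified by:
\begin{enumerate}
\item a nonempty set of homogeneous coordinates on each factor of $P$;
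\item an index set $I$ of size $q$;
\item a Laurent monomial $g_I$ of bidegree $(-a_q,-a'_q)$, whose negative exponents occur only at the coordinates chosen in (1).
\end{enumerate}
For each factor of $P$, define the \emph{depth} of a monomial to be the sum of the absolute values of its negative exponents in the coordinates of that factor. Let $\mathcal C$ be the span of the basis elements whose two depths are at most $a_0+q$ and $a'_0+q$ respectively. The \v{C}ech differential preserves monomials. By \eqref{derivative}, the exterior derivative raises each depth by at most one. So $\mathcal C$ is a $\Gamma$-stable subcomplex.

For fixed $q$, the \v{C}ech complex is a direct sum indexed by the sets $I$ and the monomials. Both degrees are negative, so the usual computation on projective space shows that a summand is acyclic unless all its exponents are negative. Such a monomial has depths $a_q\le a_0$ and $a'_q\le a'_0$, and its summand lies in $\mathcal C$. Hence $\mathcal C$ computes $\mathbb H^*(P,\mathcal K)$.

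\smallskip\noindent\emph{Step 4: the count.}
Set $z_\infty=y_\infty=1$. A monomial occurring in $\mathcal C$ has negative degree in each factor, so it becomes $z^\alpha y^\beta$ with
$$\|\alpha\|_1\le2(a_0+M)\le\mu kd,\qquad\|\beta\|_1\le2(a'_0+M)\le\mu k.$$
Here $\mu$ depends only on $\lambda$ and $m$. This gives an equivariant inclusion of vector spaces $\mathcal C\subseteq\mathcal E\otimes\mathcal P$. The space $\mathcal P$ is that of Proposition \ref{monomials}, and $\mathcal E$ is the representation of $\Gamma$ spanned by the data (1), (2) and $y^\beta$. We have
$$\dim\mathcal E\le2^{M+2}\cdot2^M\cdot2^{2r+\mu k}\le C(\lambda,m)^k.$$

The components of a cocycle in $\mathcal C\cap(\mathcal E\otimes\mathcal J)$ vanish on $\Theta^\times\times(\CC^*)^r$, which is dense in $\overline\Theta$. So they vanish at all points of $\overline\Theta$ where they are defined, and $\psi$ kills the class of the cocycle. Every class in $\mathbb H^*(P,\mathcal K)^\chi$ is represented in $\mathcal C^\chi$. The rank in question is therefore at most
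$$\dim\bigl(\mathcal E\otimes\mathcal P/(\mathcal P\cap\mathcal J)\bigr)^\chi.$$
By Proposition \ref{monomials}, $\mathcal P/(\mathcal P\cap\mathcal J)$ is a quotient of a sum of at most $C(\mu,m)^k$ permutation representations $\CC[\Gamma/\Gamma']$. By Frobenius reciprocity, the multiplicity of $\chi$ in $\mathcal E\otimes\CC[\Gamma/\Gamma']$ is at most $\dim\mathcal E$. The result follows.
\end{proof}

\section{Comparing the spaces}

We can now prove the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{general}]
We first show that $\alt(R^\circ_{\bk})\le C^k$. This is clear for $k=0$, so assume $k\ge1$. Let $\widetilde R$ be the variety of triples $(z,\xi,\eta)$ with $(z,\xi)\in R_{\bk}$, $\eta_j\in\CC^{m+1}$ and $\xi_j\cdot\eta_j=1$ for all $j$. It is an equivariant bundle of affine spaces over $R^\circ_{\bk}$, so the two have the same compactly supported cohomology up to a shift. This remains true over $\Theta$.

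The variety $\widetilde R$ is closed in $B=L^{\bk}\times\CC^{2(m+1)k}$. It is defined by the equations
$$g_\nu(z_j)=0,\qquad\xi_j\cdot\nabla g_\nu(z_j)=0,\qquad\xi_j\cdot\eta_j-1=0,\qquad\sum_j\xi_j\cdot\nabla f(z_j)=0,$$
where $f$ runs over $A$. The equations of the last kind form a linear system of functions on the space of pairs $(z,\xi)$, which has dimension at most $(2m+1)k$. So $(2m+1)k+1$ general members of this system have the same common zeros as the whole system.

Thus $\widetilde R$ is the zero set of at most $Ck$ polynomials $\sigma_l$, which are permuted by $S_{\bk}$. They have degree at most $Cd$ in $z$ and at most $2$ in $(\xi,\eta)$. Introduce variables $u_l$, permuted in the same way, and put
$$\Psi=w^2-1-\sum_lu_l\sigma_l,\qquad Q=\{\Psi\ne0\}.$$
Let $\{\pm1\}$ act by $w\mapsto-w$, and let $\chi$ be the product of the sign characters of the two factors of $\Gamma$. Lemma \ref{double} identifies $H^*_c(R^\circ_{\bk})^{\sgn}$ with $H^*_c(Q)^\chi$ up to a shift, compatibly with restriction to $\Theta$. This restriction is an isomorphism by Proposition \ref{support}. It has rank at most $C^k$ by Proposition \ref{rank}, applied with $y=(\xi,\eta,u,w)$. Hence $\alt(R^\circ_{\bk})\le C^k$.

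There are at most $2^k$ vectors $\bl\le\bk$, so Proposition \ref{relations} gives $\alt(W_{\bk})\le C^k$. The number of terms in Proposition \ref{vassiliev} is bounded by a polynomial in $i$. Therefore $b_i(X)\le C^{i+1}$. For $i\ge1$ this is the required bound, after enlarging $C$. For $i=0$ the bound holds because $X$ is a Zariski open subset of a vector space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case of $X_{d,n}$ is Theorem \ref{general} with $Y=\PP^n$. The projection $X^*_{d,n}\to\PP^n$ is a fibre bundle with fibre $X^p_d(\PP^n)$. So $X^*_{d,n}$ is connected, and the Serre spectral sequence gives
$$b_i(X^*_{d,n})\le\sum_{j=0}^nb_{i-2j}(X^p_d(\PP^n))\le(n+1)C^i.$$

Let $G$ be $\CC^*$ or $\GL_{n+1}(\CC)$. For $d\ge3$ it acts properly on $X_{d,n}$ with finite stabilisers, and an orbit map induces a surjection $H^*(X_{d,n})\to H^*(G)$. For $\CC^*$ the surjectivity comes from the discriminant, which is homogeneous of positive degree. For $\GL_{n+1}(\CC)$ it is the theorem of Peters and Steenbrink \cite{PS}. The same properties then hold for $X^*_{d,n}$, which maps equivariantly to $X_{d,n}$. For $S=X_{d,n}$ or $X^*_{d,n}$, the Leray--Hirsch theorem gives $H^*(S)\cong H^*(G)\otimes H^*(S/G)$. Hence $b_i(S/G)\le b_i(S)$, which settles the other four spaces.
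\end{proof}

\begin{proof}[Proof of Corollary \ref{converge}]
The first limit holds coefficient by coefficient, by \cite{A,DH}. So does the second, as a series in $u^{-1}$ and $v^{-1}$, by \cite{VW}. By Theorem \ref{general}, the coefficient of $t^i$ in the first sequence is at most $C^i$.

By Poincar\'e duality, the coefficient of $u^{-a}v^{-b}$ in the second sequence is $\sum_i(-1)^ih^{a,b}(H^i(X_d(Y)))$. Only $i\le a+b$ contributes, because $X_d(Y)$ is smooth. So this coefficient has absolute value at most $(2C)^{a+b}$. These bounds do not depend on $d$, and dominated convergence proves the corollary for any $\rho<1/(2C)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twisted}]
The morphism $U^*_{d,n}\to U_{d,n}$ is smooth and projective, so its Leray spectral sequence degenerates at $E_2$ by \cite{D1}. Hence
$$\dim H^i(U_{d,n};\mathbb H)\le b_{i+n-1}(U^*_{d,n}),$$
and Theorem \ref{main} applies.
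\end{proof}

\end{document}
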